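\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{dfn}[prop]{Definition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{rem}[prop]{Remark}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{exam}[prop]{Example}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\tS}{\tilde{S}}
\newcommand{\oZ}{\overline{Z}}
\newcommand{\Est}{E_{\mathrm{st}}}

\title{\bf Lattice Cubes, String-theoretic Hodge Numbers \\
and the Greene-Plesser Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Batyrev and Dais which computes all
string-theoretic Hodge numbers of a $\Delta$-regular Calabi-Yau hypersurface,
for a reflexive simplex $\Delta$ of any dimension, and establishes their mirror
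duality. The geometric input is the Lefschetz hyperplane theorem and the
cohomology of line bundles on ordinary projective space. The combinatorial
input is one translation, which carries the lattice points of $[0,1)^{d+1}$
onto those of $(0,1]^{d+1}$.
\end{abstract}

\section{Introduction}

All varieties below are defined over $\C$; they may be reducible or empty. The
letters $M$ and $N$ stand for dual lattices of rank $d$. A $d$-dimensional
lattice simplex $\Delta\subset M_{\mathbf R}$ with $0$ in its interior is
{\em reflexive} if
\[ \Delta^*=\{y\in N_{\mathbf R}\mid \langle x,y\rangle\ge -1
\mbox{ for all } x\in\Delta\} \]
is a lattice simplex as well. We count the empty set and the simplex itself
among the {\em faces}. A Laurent polynomial $f$ with Newton polyhedron $\Delta$
defines a hypersurface $\oZ_f$ in the projective toric variety $\PP_\Delta$.
Following \cite{Ba94}, we call it {\em $\Delta$-regular} if its
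scheme-theoretic intersection with each torus orbit is either empty or smooth
of codimension one in that orbit.

Dual reflexive simplices give two families of Calabi-Yau varieties, the
$\Delta$-regular hypersurfaces $\oZ_f\subset\PP_\Delta$ and the
$\Delta^*$-regular hypersurfaces $\oZ_g\subset\PP_{\Delta^*}$. This is the
toric form of the mirror construction of Greene and Plesser \cite{GP,Ba94}.
Batyrev and Dais introduced the {\em string-theoretic Hodge numbers} of such
singular varieties. Their main result (\cite{BD}, Thm.~8.2) is a closed formula
for these numbers, which implies
\begin{equation}
h^{p,q}_{\mathrm{st}}(\oZ_f)=h^{d-1-p,q}_{\mathrm{st}}(\oZ_g)
\quad\mbox{for all } p,q. \label{mirror}
\end{equation}
Our purpose is to prove this formula, for every reflexive simplex and every
$\Delta$-regular hypersurface, by simpler means.

The original proof starts from the mixed Hodge structures of affine
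hypersurfaces in tori \cite{DK,Ba93}. It divides the resulting multiple sum
over faces into four parts and evaluates them with the help of a further
identity (\cite{BD}, Prop.~8.6). Later proofs aim at greater generality.
Batyrev and Borisov \cite{BB} treat all reflexive polyhedra, using intersection
cohomology and Eulerian posets; Borisov and Mavlyutov \cite{BM} brought their
result into the symmetric shape which we adopt in (\ref{sym}). Chiodo and Ruan
\cite{CR} treat quotients of hypersurfaces in weighted projective spaces. They
pass to a Landau-Ginzburg model, by means of the Hodge theory of Milnor fibres
and a combinatorial matching, and then apply the mirror theorem of Krawitz
\cite{Kr}. Batyrev \cite{Ba20} treats simplices which need not be reflexive,
starting again from \cite{DK}.

The proof given here uses none of these results. We regroup the
string-theoretic $E$-polynomial according to {\em closed} strata. Each closed
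stratum is a finite quotient of a smooth hypersurface in an ordinary projective
space. Its $E$-polynomial is that of a hyperplane plus one further term, which
we find by summing a geometric series. The further terms are already the
summands of the desired formula, and the hyperplane terms cancel by a
translation.

Several ingredients have a history. The regrouping is an instance of
\cite{BD}, Thm.~6.10, which is not used there for the mirror duality. The
formula for a closed stratum is known from Danilov and Khovanski\u{\i}
\cite{DK} (see also \cite{Ma}, \S 8, and \cite{Ba20}, \S 2); we prove it
directly. To recover Hodge numbers from the $\chi_y$-genus and the Lefschetz
theorem is Hirzebruch's method \cite{Hi}, and our covering is, for Fermat
equations, a Shioda map (cf.\ \cite{BS}). The cancellation is equivalent to the
symmetry of the Ehrhart numerator of a reflexive simplex \cite{Hibi}. It takes
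the place of Prop.~8.6 of \cite{BD} and of the matching in \cite{CR}, whose
separation of primitive from ambient classes is the closest precedent of our
argument. What we contribute is the short and self-contained route through
these ideas.

In Section 2 we fix coordinates on a lattice simplex. In Section 3 we compute
the $E$-polynomials of the closed strata, and in Section 4 we prove the main
theorem. Section 5 is an independent supplement, in which the same cubes give
the strong McKay correspondence for abelian groups.

\section{Lattice simplices and their $S$-polynomials}

Let $\Delta\subset M_{\mathbf R}$ be a $d$-dimensional lattice simplex with
vertices $m_i$, where $i\in I:=\{0,\dots,d\}$. For $J\subset I$ let $\Delta_J$
be the face with vertices $m_i$ $(i\in J)$, and put
\[ \Lambda_J:=\Big\{a\in\Q^J \;\Big|\; \sum_{i\in J}a_i\,(m_i,1)\in M\oplus\Z
\Big\},\qquad |a|:=\sum_{i\in J}a_i . \]
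The lattice $\Lambda_J$ contains $\Z^J$ with finite index, and $|a|$ is an
integer for $a\in\Lambda_J$. The lattice points of $k\Delta_J$ correspond to
the $a\in\Lambda_J$ with $a\ge0$ and $|a|=k$. For $K\subset J$ we identify
$\Lambda_K$ with the set of elements of $\Lambda_J$ vanishing outside $K$.

\begin{dfn}
{\rm The {\em $S$-polynomial} and the {\em $\tS$-polynomial} of $\Delta_J$ are
\[ S(\Delta_J;t):=(1-t)^{\#J}\sum_{a\in\Lambda_J,\;a\ge0}t^{|a|},\qquad
\tS(\Delta_J;t):=\sum_{a\in\Lambda_J\cap(0,1)^J}t^{|a|}. \]
Both are equal to $1$ for the empty face.}
\end{dfn}

\begin{rem}
{\rm These are the polynomials of \cite{BD}. There $\tS$ counts, according to
weight, the elements without eigenvalue $1$ in the abelian group attached to
the simplex. That group consists of the matrices
${\rm diag}(e^{2\pi\sqrt{-1}a_i})$ with $a\in\Lambda_J\cap[0,1)^J$, and the
{\em weight} of such a matrix is $|a|$. Note that $\tS=0$ for a vertex, because
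$|a|$ is an integer.}
\label{vertex}
\end{rem}

Each $a\ge0$ in $\Lambda_J$ is uniquely the sum of a point of
$\Lambda_J\cap[0,1)^J$ and a point of $\Z_{\ge0}^J$. Sorting the points of the
cube by their supports, we get
\begin{equation}
S(\Delta_J;t)=\sum_{a\in\Lambda_J\cap[0,1)^J}t^{|a|}
=\sum_{K\subset J}\tS(\Delta_K;t). \label{cube}
\end{equation}

\section{$E$-polynomials of the closed strata}

Recall that the {\em $E$-polynomial} of a variety $V$ is
\[ E(V;u,v):=\sum_{k,p,q}(-1)^k h^{p,q}(H^k_c(V,\C))\,u^pv^q , \]
and that it is additive for decompositions into locally closed subsets
\cite{De,DK}. We need three classical facts (see \cite{GH}, Ch.~0--1, and
\cite{Ha}, III.5.1).

\begin{itemize}
\item[(A)] If a finite group $\Gamma$ acts on a smooth projective variety $X$,
then $H^*(X/\Gamma,\Q)=H^*(X,\Q)^\Gamma$. By the Hodge decomposition,
\[ E(X/\Gamma;u,v)=\sum_{p,q}(-1)^{p+q}\dim H^q(X,\Omega^p_X)^\Gamma\,u^pv^q, \]
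and this polynomial is symmetric in $u$ and $v$.

\item[(B)] (Lefschetz) Outside the middle degree $s-2$, the rational cohomology
of a smooth hypersurface in $\PP^{s-1}$ is that of $\PP^{s-2}$, and it is
spanned by powers of the hyperplane class.

\item[(C)] For $s\ge2$ and $e>0$, the sheaf $\mathcal O(-e)$ on $\PP^{s-1}$ has
cohomology only in degree $s-1$. A \v{C}ech basis is formed by the Laurent
monomials of degree $-e$ all of whose exponents are negative. The sheaf
$\mathcal O$ has only $H^0=\C$.
\end{itemize}

Let $\Delta$ be a lattice simplex as in Section 2, and let $\oZ_f$ be
$\Delta$-regular, with $f=\sum_m c_mx^m$. Each nonempty $J\subset I$ determines
a torus orbit $T_J\subset\PP_\Delta$, whose closure is
\[ \PP_J={\rm Proj}\;\C[\,a\in\Lambda_J\mid a\ge0\,]=\bigsqcup_{K\subset J}T_K . \]
We set $T_\emptyset=\PP_\emptyset=\emptyset$, $Z_J:=\oZ_f\cap T_J$ and
$\oZ_J:=\oZ_f\cap\PP_J$.

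\begin{prop}
For every $J\subset I$, with $s:=\#J$, one has
\[ E(\oZ_J;u,v)=\frac{(uv)^{s-1}-1}{uv-1}
+\frac{(-u)^s}{uv}\,\tS(\Delta_J;u^{-1}v). \]
\label{closed}
\end{prop}

\noindent{\em Proof.} For $s\le1$ the set $\oZ_J$ is empty, and the right hand
side is $-\frac1{uv}+\frac1{uv}$ or $0+0$. So let $s\ge2$.

\smallskip
{\em Step 1: a smooth covering.} Choose an integer $r\ge1$ with
$r\Lambda_J\subset\Z^J$. Let $P=\PP^{s-1}$ have the coordinates $z_i$
$(i\in J)$, and put
\[ \Gamma:=\{\gamma\in(\C^*)^J\mid \gamma^{ra}=1\mbox{ for all }a\in\Lambda_J\},
\qquad F:=\sum_{m\in\Delta_J\cap M}c_mz^{r\,a(m)}, \]
where $a(m)\in\Lambda_J$ is the vector of barycentric coordinates of $m$. The
group $\Gamma$ is dual to the finite group $\Z^J/r\Lambda_J$. Hence the
$\Gamma$-invariant Laurent monomials are exactly the $z^{ra}$ with
$a\in\Lambda_J$. Therefore $P/\Gamma=\PP_J$, the form $F$ is invariant of
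degree $r$, and $X:=\{F=0\}\subset P$ has the quotient $X/\Gamma=\oZ_J$.

Each torus orbit of $P$ is mapped onto an orbit $T_K$ by an isogeny, which is
\'etale. By $\Delta$-regularity, at every point of $X$ the differential of a
local equation of $X$ is nonzero already along the orbit through that point.
Thus $X$ is smooth.

\smallskip
{\em Step 2: reduction to line bundles.} Let $L_i$ and $L$ be the ideal sheaves
of $\{z_i=0\}$ and of $X$ in $P$. The Euler sequence and the conormal sequence
\[ 0\to\Omega^1_P\to\bigoplus_{i\in J}L_i\to\mathcal O_P\to0,\qquad
0\to L|_X\to\Omega^1_P|_X\to\Omega^1_X\to0 \]
are $\Gamma$-equivariant. We compute with power series in $t$ over the
Grothendieck ring of equivariant sheaves. The series
$\sum_p(-t)^p[\wedge^p\mathcal V]$ is multiplicative in short exact sequences
of vector bundles $\mathcal V$, and $[\mathcal O_X]=1-L$ on $P$. Writing
$\Pi:=\prod_{i\in J}(1-tL_i)$, we obtain
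\[ t\sum_p(-t)^p[\Omega^p_X]=\frac{t\,(1-L)\,\Pi}{(1-t)(1-tL)}
=\frac{\Pi}{1-t}-\frac{\Pi}{1-tL}. \]
Now apply the additive function $\chi:=\sum_q(-1)^q\dim H^q(P,\,\cdot\,)^\Gamma$.
By (A),
\begin{equation}
t\,E(\oZ_J;t,1)=\frac{\chi(\Pi)}{1-t}-\sum_{k\ge0}t^k\chi(L^k\Pi). \label{chi}
\end{equation}

\smallskip
{\em Step 3: counting monomials.} Let $k\ge0$ and $K\subset J$. By (C), the
group $H^{s-1}$ of the ideal sheaf $L^k\prod_{i\in K}L_i$ has the basis
$F^kz^{-c}$, where $c\in\Z^J$ satisfies $c\ge0$, $|c|=rk$, and $c_i>0$ for
$i\notin K$. These are eigenvectors of $\Gamma$, and the invariant ones are
those with $c=ra$, $a\in\Lambda_J$. The only other cohomology is
$H^0(\mathcal O_P)$, which occurs for $k=0$, $K=\emptyset$.

Multiply by $t^k(-t)^{\#K}$ and sum over $K$. For a given $a$, an index with
$a_i=0$ must belong to $K$, while any other index may or may not. Hence
\[ t^k\chi(L^k\Pi)=\delta_{k,0}+(-1)^{s-1}
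\sum_{\substack{a\in\Lambda_J,\;a\ge0\\ |a|=k}}\;\prod_{i\in J}\varphi(a_i),
\qquad
\varphi(x):=\begin{cases}-t,&x=0,\\ (1-t)\,t^x,&x>0.\end{cases} \]
For $k=0$ only $a=0$ occurs, so $\chi(\Pi)=1-t^s$. We take the sum over all $k$
one coset of $\Z^J$ at a time. On a coset it is a product of $s$ geometric
series, namely
\[ \sum_{j\ge0}\varphi(x+j)=\begin{cases}-t+t=0,&x=0,\\ t^x,&0<x<1.\end{cases} \]
So only the cosets which meet the open cube $(0,1)^J$ survive, and
\[ \sum_{k\ge0}t^k\chi(L^k\Pi)=1+(-1)^{s-1}\tS(\Delta_J;t). \]
Substituting in (\ref{chi}), we find
\begin{equation}
E(\oZ_J;t,1)=\frac{t^{s-1}-1}{t-1}+\frac{(-1)^s}{t}\,\tS(\Delta_J;t).
\label{one}
\end{equation}

\smallskip
{\em Step 4: the second variable.} The hyperplane class is $\Gamma$-invariant.
By (A) and (B), the difference
$R(u,v):=E(\oZ_J;u,v)-\frac{(uv)^{s-1}-1}{uv-1}$ is symmetric and homogeneous
of degree $s-2$. Thus $R(u,v)=u^{s-2}R(u^{-1}v,1)$, and (\ref{one}) gives the
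assertion. \hfill$\Box$

\section{Mirror duality for reflexive simplices}

In this section $\Delta$ is reflexive. We number the vertices $n_i$ of
$\Delta^*$ so that $n_i$ corresponds to the facet of $\Delta$ opposite to
$m_i$. Then
\begin{equation}
\langle m_i,n_j\rangle+1=h_i\,\delta_{i,j}
\quad\mbox{with positive integers } h_i, \label{pair}
\end{equation}
and the face dual to $\theta=\Delta_J$ is $\theta^*=\Delta^*_{I\setminus J}$.
We write $\Lambda$ for $\Lambda_I$, and $\Lambda^*\subset\Q^I$ for the lattice
attached in the same way to $\Delta^*$.

The string-theoretic $E$-polynomial is the sum, over the strata, of the
$E$-polynomial of the stratum times the $S$-polynomial of the transversal
singularity (\cite{BD}, Def.~6.7). A $\Delta$-regular hypersurface is
transversal to the orbits, so its singularity along $Z_J$ is that of
$\PP_\Delta$ along $T_J$, given by the cone over $\Delta^*_{I\setminus J}$. The
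definition therefore reads as follows, just as in \cite{BD}, \S 8.

\begin{dfn}
{\rm The {\em string-theoretic $E$-polynomial} and the {\em string-theoretic
Hodge numbers} of $\oZ_f$ are given by
\[ \Est(\oZ_f;u,v):=\sum_{J\subset I}E(Z_J;u,v)\,S(\Delta^*_{I\setminus J};uv)
=\sum_{p,q}(-1)^{p+q}h^{p,q}_{\mathrm{st}}(\oZ_f)\,u^pv^q. \]}
\label{est}
\end{dfn}

\begin{theo} {\rm (Batyrev-Dais)}
For every $d$-dimensional reflexive simplex $\Delta$ and every $\Delta$-regular
hypersurface $\oZ_f\subset\PP_\Delta$,
\begin{equation}
\Est(\oZ_f;u,v)=\frac1{uv}\sum_{J\subset I}(-u)^{\#J}\,
\tS(\Delta_J;u^{-1}v)\,\tS(\Delta^*_{I\setminus J};uv). \label{sym}
\end{equation}
\label{main}
\end{theo}

By \ref{vertex}, the terms with $\#J=1$ or $\#J=d$ vanish. If we write the
terms $J=\emptyset$ and $J=I$ separately, (\ref{sym}) becomes the formula
printed in \cite{BD}, Thm.~8.2:
\begin{align*}
\Est(\oZ_f;u,v)={}&\frac1{uv}\tS(\Delta^*;uv)
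+(-1)^{d-1}\frac{u^d}{v}\tS(\Delta;u^{-1}v)\\
&+\sum_{1\le\dim\theta\le d-2}(-1)^{\dim\theta-1}\frac{u^{\dim\theta}}{v}\,
\tS(\theta;u^{-1}v)\,\tS(\theta^*;uv).
\end{align*}

\begin{coro}
If $\oZ_g\subset\PP_{\Delta^*}$ is $\Delta^*$-regular, then
\[ \Est(\oZ_f;u,v)=(-u)^{d-1}\Est(\oZ_g;u^{-1},v); \]
that is, the duality {\rm (\ref{mirror})} holds.
\end{coro}

\noindent{\em Proof.} By (\ref{sym}) for $\Delta^*$, the right hand side equals
\[ \frac1{uv}\sum_{K\subset I}(-u)^{d+1-\#K}\,\tS(\Delta^*_K;uv)\,
\tS(\Delta_{I\setminus K};u^{-1}v). \]
Put $J=I\setminus K$. \hfill$\Box$
\bigskip

The proof of the theorem requires one more identity.

\begin{prop} One has
\[ \sum_{J\subset I}\big(t^{\#J-1}-1\big)\,\tS(\Delta^*_{I\setminus J};t)=0. \]
\label{shift}
\end{prop}

\noindent{\em Proof.} Sort the points $b$ of $\Lambda^*\cap(0,1]^I$ by the set
$J=\{i\mid b_i=1\}$, and those of $\Lambda^*\cap[0,1)^I$ by the set
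$J=\{i\mid b_i=0\}$. Since $\Z^I\subset\Lambda^*$, the sum in question is
\begin{equation}
\sum_{b\in\Lambda^*\cap(0,1]^I}t^{|b|-1}\;-\sum_{b\in\Lambda^*\cap[0,1)^I}t^{|b|}.
\label{two}
\end{equation}
By (\ref{pair}), a point $(y,k)=\sum_jb_j(n_j,1)$ of $N\oplus\Z$ has the
coordinates $b_i=(\langle m_i,y\rangle+k)/h_i$. So $b_i\in\frac1{h_i}\Z$ for
all $b\in\Lambda^*$. Taking $(y,k)=(0,1)$, we see that
\[ \omega:=(1/h_0,\dots,1/h_d)\in\Lambda^*,\qquad |\omega|=1. \]
For $b_i\in\frac1{h_i}\Z$, the conditions $0\le b_i<1$ and
$0<b_i+\frac1{h_i}\le1$ are equivalent. Hence $b\mapsto b+\omega$ is a
bijection from $\Lambda^*\cap[0,1)^I$ onto $\Lambda^*\cap(0,1]^I$. It raises
$|b|$ by $1$, so (\ref{two}) vanishes. \hfill$\Box$
\bigskip

\noindent{\bf Proof of Theorem \ref{main}.} By (\ref{cube}), we have
$S(\Delta^*_{I\setminus K};t)=\sum_{J\supset K}\tS(\Delta^*_{I\setminus J};t)$.
Insert this in \ref{est} and use $\oZ_J=\bigsqcup_{K\subset J}Z_K$ to get
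\[ \Est(\oZ_f;u,v)=\sum_{J\subset I}E(\oZ_J;u,v)\,
\tS(\Delta^*_{I\setminus J};uv). \]
Proposition \ref{closed} writes each $E(\oZ_J;u,v)$ as a sum of two terms. The
first terms contribute $0$, by \ref{shift}. The second terms contribute the
right hand side of (\ref{sym}). \hfill$\Box$

\begin{rem}
{\rm Formula (\ref{sym}) says that $h^{p,q}_{\mathrm{st}}(\oZ_f)$ is the number
of pairs $a\in\Lambda\cap[0,1)^I$, $b\in\Lambda^*\cap[0,1)^I$ with
complementary supports $J$ and $I\setminus J$, such that
\[ p=\#J-|a|+|b|-1,\qquad q=|a|+|b|-1. \]
The mirror duality exchanges $a$ and $b$. For threefolds, pairs of this kind go
back to Roan \cite{Ro}.}
\end{rem}

\begin{exam}
{\rm For quintics in $\PP^4$ one has $\omega=(\frac15,\dots,\frac15)$,
$\Lambda^*=\Z^5+\Z\omega$ and $\Lambda=\{a\in\frac15\Z^5\mid |a|\in\Z\}$. The
pairs $(0,j\omega)$ with $1\le j\le4$ give $h^{j-1,j-1}=1$. The remaining pairs
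are $(a,0)$ with $5a\in\{1,2,3,4\}^5$. For $|a|=1,2,3,4$ there are
$1,101,101,1$ of them, and these are the numbers
$h^{3,0},h^{2,1},h^{1,2},h^{0,3}$.}
\end{exam}

\section{Abelian quotient singularities}

For completeness we also prove the local theorem of \cite{BD} (Thm.~5.4 there).
No new idea is claimed in this section. The purity argument can be found in
\cite{CMM}, \S 4, and the argument for cycles is an easy case of one used by
Totaro \cite{To}.

\begin{theo}
Let $G\subset SL(d,\C)$ be a finite diagonal group,
$\pi:Y\to\C^d/G$ a smooth crepant toric desingularization, and
$V:=\pi^{-1}(0)$. Then $H_*(V,\Q)$ has a basis of classes of algebraic cycles,
and $\dim H^{2i}(V,\Q)$ is the number of elements of weight $i$ in $G$. In
particular, $V$ has Euler number $\#G$.
\end{theo}

\noindent{\em Proof.} Let $\Lambda_G$ be the lattice of all $b\in\Q^d$ with
${\rm diag}(e^{2\pi\sqrt{-1}b_i})\in G$. The fan of $Y$ subdivides the positive
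orthant. As $Y$ is smooth and $\pi$ is crepant, each cone is spanned by a part
of a basis of $\Lambda_G$ lying in the hyperplane $|b|=1$. The fibre $V$ is the
union of the orbits $(\C^*)^{d-\dim\tau}$ of the cones $\tau$ which meet the
open orthant. For $t>1$, sum $t^{-|b|}$ over the points of $\Lambda_G$ in the
open orthant, first cone by cone, then by cosets of $\Z^d$:
\[ \sum_\tau(t-1)^{-\dim\tau}
=(t-1)^{-d}\sum_{b\in\Lambda_G\cap(0,1]^d}t^{d-|b|}
=(t-1)^{-d}\sum_{g\in G}t^{wt(g)}. \]
Here $wt$ denotes the weight, and the last step is the substitution
$b\mapsto(1,\dots,1)-b$. Thus $E(V;u,v)=\sum_{g}(uv)^{wt(g)}$.

The scalars contract $\C^d/G$ to $0$, and $\pi$ is proper and equivariant, so
the restriction $H^k(Y)\to H^k(V)$ is an isomorphism. The Hodge weights are
$\ge k$ on the left, since $Y$ is smooth, and $\le k$ on the right, since $V$
is compact \cite{De}. So $H^k(V)$ is pure, and its dimension can be read off
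from $E(V;u,v)$.

It remains to show that, for each closed union of orbits $V'\subset V$, the
part of $H_k(V')$ of Hodge weight $-k$ is spanned by orbit closures. Take an
orbit $O$ which is open in $V'$, and consider the exact sequence
\[ H_k(V'\setminus O)\to H_k(V')\to H^k_c(O)^* . \]
It stays exact on the parts of weight $-k$. For the torus $O$ this part is zero
unless $k=2\dim O$, in which case it is spanned by the image of
$[\overline O]$. Induction on the number of orbits completes the proof.
\hfill$\Box$

\end{document}
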